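\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand\G{\vec G}
\newcommand\T{\vec T}
\newcommand\vS{\vec S}
\newcommand\vF{\vec F}
\newcommand\vM{\vec M}
\newcommand\vu{\vec u}
\newcommand\vy{\vec y}
\newcommand\cP{\mathcal P}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\fT{\mathfrak T}
\newcommand\RR{\mathbb R}
\newcommand\Erw{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\Po{\mathrm{Po}}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\BP{\mathrm{BP}}
\newcommand\cutm{\Delta_{\Box}}
\newcommand\marg{\downarrow}
\newcommand\eps{\varepsilon}
\newcommand\bck[1]{\left\langle #1\right\rangle}

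\begin{document}

\title{A short proof of the replica symmetric solution for random factor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Perkins and Skubch proved that if the Gibbs measure of a sparse random factor graph converges to an atom in the cut metric, then its marginals converge to a Belief Propagation fixed point on a Galton--Watson tree, and the free energy is given by the Bethe formula. We give a short, self-contained proof. It rests on an identity for overlaps and a comparison of Poisson variables, and it uses no theorem on graph limits, exchangeable arrays, regularity or pinning.
\end{abstract}

\maketitle

\section{Introduction}

The cavity method describes a spin system on a sparse random graph by a recursion on a random tree~\cite{MM}. In the replica symmetric case it predicts that the marginals solve the Belief Propagation equations and that the Bethe functional of this solution is the free energy. Coja-Oghlan, Perkins and Skubch~\cite[Theorems 3.5 and 3.7]{CPS} proved both predictions, with replica symmetry expressed as convergence in a cut metric. This paper gives a simpler proof of that result, with the same hypothesis and conclusions (Theorems~\ref{Thm_BP} and~\ref{Thm_Bethe} below).

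The proof in~\cite{CPS} extends work of Panchenko~\cite{Panchenko}. It derives the factorisation of joint marginals from representation and sampling theorems for graphons, and it proves local weak convergence separately. Its core is an induction over subtrees, in which many new variables are added, their neighbourhoods are prescribed, and all moments of an empirical distribution of marginals are estimated. A second induction produces a martingale, whose limit is the fixed point. Later, Coja-Oghlan and Perkins obtained approximate Belief Propagation equations on the finite graph under weaker hypotheses, by means of a regularity lemma~\cite{CP1} and of pinning~\cite{CP2}. The free energy formula of~\cite{CP1} assumes that the Bethe functional of the finite graph converges. Talagrand~\cite[Chapter~6]{Talagrand} and Biswas, Chen and Sen~\cite{BCS} prove replica symmetric formulas in explicit ranges of the parameters. We are not aware of a proof of the statement about the infinite tree other than the one in~\cite{CPS}.

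Our argument treats the measure and the graph separately. In Section~\ref{Sec_cubes} we expand a square to show that joint marginals are continuous in the cut metric. In Section~\ref{Sec_Gibbs} we show that the random graph, seen from a few random variable nodes, is close in total variation to a Galton--Watson forest attached to a smaller copy of the same model. Together these facts give the limiting joint law of the neighbourhoods and marginals of \emph{two} random variable nodes, at any depth. No induction on Gibbs measures and no higher moments are needed. The limits for different depths are automatically consistent, so they define a random tree together with a random marginal. The fixed point is the conditional law of the marginal given the tree. The same two facts yield the free energy, and also the non-reconstruction criterion of~\cite{CPS}. The general limit theory and the regularity lemma of that paper are neither used nor reproved.

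The ingredients have precedents. Deducing decorrelation from overlaps is a standard device in spin glass theory~\cite[Section~1.4]{Talagrand}. Montanari~\cite{Montanari} used it on sparse graphs to relate marginals to distributional fixed points. That overlaps are continuous in the cut metric is known~\cite{CH,CP2}, and \cite[Section~2]{CP2} contains a quantitative factorisation bound. The fact that the complement of a neighbourhood in a Poisson graph is again a Poisson graph is used, for example, by Gerschenfeld and Montanari~\cite{GM}. The two-point criterion for convergence of empirical measures comes from propagation of chaos~\cite{Sznitman}, and our use of Kolmogorov's theorem parallels the construction of recursive tree processes~\cite{AB}. For the free energy we follow~\cite{CPS,Panchenko} in using the scheme of Aizenman, Sims and Starr~\cite{ASS}.

\subsection*{Notation and preliminaries}
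Throughout, $\Omega$ is a finite set of spins. We write $\cP(X)$ for the set of probability measures on $X$, $\cL(\,\cdot\,)$ for a law, $\Rightarrow$ for convergence in distribution, and $\propto$ for equality up to normalisation. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$. For $\mu\in\cP(\Omega^V)$ the joint law of the spins at $y_1,\dots,y_k\in V$ is $\mu_{\marg y_1,\dots,y_k}\in\cP(\Omega^k)$; repetitions are allowed.

The $L_1$-Wasserstein metric $d_1$ on $\cP(\cP(\Omega))$ is bounded and metrises weak convergence. Fix a countable, uniformly dense set $\cD$ of continuous functions on $\cP(\Omega)$. Then $d_1(\nu_n,\nu)\to0$ if and only if $\int f\,d\nu_n\to\int f\,d\nu$ for all $f\in\cD$. For random measures this equivalence holds for almost sure convergence and hence, by passing to subsequences, for convergence in probability.

We need two facts about the Poisson distribution. If $N$ has law $\Po(\lambda)$ and $f$ is bounded, then
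\begin{equation}\label{eqSize}
\Erw[Nf(N)]=\lambda\,\Erw[f(N+1)].
\end{equation}
If $(a_i),(b_i)$ are summable non-negative sequences, then
\begin{equation}\label{eqHell}
d_{\mathrm{TV}}\Big(\bigotimes_i\Po(a_i),\bigotimes_i\Po(b_i)\Big)^2\le h:=\sum_i\big(\sqrt{a_i}-\sqrt{b_i}\big)^2.
\end{equation}
Indeed, Cauchy--Schwarz gives $d_{\mathrm{TV}}(p,q)^2\le1-(\sum_x\sqrt{p(x)q(x)})^2$, and here the right side equals $1-e^{-h}$.

Otherwise we use only textbook probability~\cite{Kallenberg}, notably Kolmogorov's extension theorem and regular conditional laws on Polish spaces, and L\'evy's theorem: if $Y$ is integrable and $\mathcal F_\ell\uparrow\mathcal F$, then $\Erw[Y|\mathcal F_\ell]\to\Erw[Y|\mathcal F]$ almost surely.

\section{Marginals of measures on cubes}\label{Sec_cubes}

\subsection{The cut metric}
We recall the definition from~\cite{CPS}. Let $\Sigma_\Omega$ be the space of measurable maps $\sigma:[0,1)\to\cP(\Omega)$, $x\mapsto\sigma_x$, with the $L_1$-metric. As usual, representatives are chosen so that $(\sigma,x)\mapsto\sigma_x$ is measurable. We identify $(\omega_1,\dots,\omega_n)\in\Omega^n$ with the step function that equals $\delta_{\omega_i}$ on $[(i-1)/n,i/n)$. Thus $\cP(\Omega^n)\subset\cP(\Sigma_\Omega)$. For $\mu,\nu\in\cP(\Sigma_\Omega)$ let
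\begin{equation}\label{eqCut}
\cutm(\mu,\nu)=\inf_{\gamma,s}\ \sup_{B,U}\ \Big\|\int_B\int_U(\sigma_x-\tau_{s(x)})\,dx\,d\gamma(\sigma,\tau)\Big\|_1 .
\end{equation}
Here $\gamma$ is a coupling of $\mu$ and $\nu$, the map $s:[0,1)\to[0,1)$ preserves Lebesgue measure, and $B\subset\Sigma_\Omega^2$ and $U\subset[0,1)$ are measurable.

\subsection{Sampling}
Let $\vu=(u_1,\dots,u_k)$ be uniform on $[0,1)^k$, independently of everything else, and set
\[
\mu_{\marg\vu}=\int\sigma_{u_1}\otimes\dots\otimes\sigma_{u_k}\,d\mu(\sigma)\in\cP(\Omega^k).
\]
For $\mu\in\cP(\Omega^n)$ this is the joint marginal of $k$ independent uniform coordinates.

\begin{lemma}\label{Lem_sample}
If $f:\RR^{\Omega^k}\to\RR$ is $1$-Lipschitz for the Euclidean norm, then for all $\mu,\nu\in\cP(\Sigma_\Omega)$,
\[
|\Erw f(\mu_{\marg\vu})-\Erw f(\nu_{\marg\vu})|\le2\sqrt{k|\Omega|\cutm(\mu,\nu)}.
\]
\end{lemma}

\begin{proof}
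Fix $\gamma$ and $s$, and let $\eps$ be the corresponding supremum in \eqref{eqCut}. Draw $(\sigma,\tilde\tau)$ from $\gamma$ and put $\tau=\tilde\tau\circ s$. Let $(\sigma',\tau')$ be an independent copy of $(\sigma,\tau)$, and write $\bck{\,\cdot\,}$ for the mean over both pairs. Splitting according to the sign of the integral gives
\[
\bck{\Big|\int_U(\sigma_x(\omega)-\tau_x(\omega))\,dx\Big|}\le2\eps\qquad\text{for all }U\text{ and }\omega.
\]
The \emph{overlap} of $g,h\in\Sigma_\Omega$ is $R(g,h)=\int_0^1\sum_\omega g_x(\omega)h_x(\omega)\,dx\in[0,1]$. Take $U=\{x:g_x(\omega)>t\}$ above, integrate over $t\in[0,1]$ and sum over $\omega$. This yields
\begin{equation}\label{eqOverlap}
\bck{|R(\sigma,g)-R(\tau,g)|}\le2|\Omega|\eps\qquad\text{for every fixed }g\in\Sigma_\Omega.
\end{equation}
Since the $u_i$ are independent, the inner product of $\bigotimes_ig_{u_i}$ and $\bigotimes_ih_{u_i}$ has mean $R(g,h)^k$. So, with $s(\vu)=(s(u_i))_i$, expanding the square gives
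\[
\Erw\|\mu_{\marg\vu}-\nu_{\marg s(\vu)}\|_2^2
=\bck{R(\sigma,\sigma')^k-R(\tau,\sigma')^k}-\bck{R(\sigma,\tau')^k-R(\tau,\tau')^k}\le4k|\Omega|\eps.
\]
The inequality uses $|a^k-b^k|\le k|a-b|$ on $[0,1]$, and \eqref{eqOverlap} conditionally on $(\sigma',\tau')$. As $s(\vu)$ is uniform, the assertion follows from Cauchy--Schwarz by taking the infimum over $\gamma$ and $s$.
\end{proof}

Lipschitz functions determine convergence in distribution. Hence Jensen's inequality gives the following.

\begin{corollary}\label{Cor_sample}
If $\mu_n$ are random measures, $\nu$ is fixed and $\Erw[\cutm(\mu_n,\nu)]\to0$, then $\mu_{n\marg\vu}\Rightarrow\nu_{\marg\vu}$ for every $k$.
\end{corollary}

\section{The replica symmetric solution}\label{Sec_Gibbs}

\subsection{Random factor graphs}
Let $\Psi$ be a finite or countable set of weight functions $\psi:\Omega^{k_\psi}\to(0,\infty)$, $k_\psi\ge1$, with densities $\rho_\psi>0$. We assume that
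\begin{equation}\label{eqInt}
\sum_{\psi\in\Psi}k_\psi\rho_\psi\,(1+\|\ln\psi\|_\infty)<\infty.
\end{equation}
This is automatic for finite $\Psi$. It covers the setting of~\cite{CPS}, which works with locally finite trees and a uniform bound on $|\ln\psi|$.

A \emph{factor graph} $G$ has a set $V_G$ of variables and a set $F_G$ of constraints. Each constraint $a$ has a type $\psi_a\in\Psi$ and an ordered tuple $\partial a$ of $k_a=k_{\psi_a}$ variables. If $G$ is finite, its Gibbs measure is
\[
\mu_G(\sigma)=\frac1{Z_G}\prod_{a\in F_G}\psi_a(\sigma(\partial a))\qquad(\sigma\in\Omega^{V_G}),
\]
where the normalising constant $Z_G$ is the partition function. The random factor graph $\G_n$ has $n$ variables and, independently for each $\psi$, $\Po(n\rho_\psi)$ constraints of type $\psi$. Every position of every constraint is filled by an independent uniform variable. We write $\vy_1,\vy_2,\dots$ for further independent uniform variables of $\G_n$.

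\subsection{The local structure}
Distances refer to the bipartite graph of variables and constraints. The neighbourhood $\partial^\ell_Gx$ consists of the nodes within distance $2\ell$ of the variable $x$ and is rooted at $x$. For a rooted tree $T$ we write $\partial^\ell T$ for this neighbourhood of the root. Isomorphisms preserve roots, types and positions. Let $\fT$ be the space of isomorphism classes of locally finite rooted factor trees, with the $\sigma$-algebra generated by the maps $T\mapsto\partial^\ell T$.

The random \emph{star} $\vS$ has a root variable and, independently for each $\psi$ and $j\le k_\psi$, $\Po(\rho_\psi)$ constraints of type $\psi$ with the root in position $j$. All other positions hold distinct new variables, the \emph{leaves}. Growing an independent star from each leaf, and repeating this indefinitely, gives the Galton--Watson tree $\T$. Its law is denoted by $\vartheta$.\footnote{Thus a variable has $\Po(k_\psi\rho_\psi)$ children of type $\psi$, as in the proof of \cite[Proposition 3.3]{CPS}. The factor $k_\psi$ is missing from the definition that precedes that proposition.}

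A \emph{gadget} is a finite factor graph $H$ whose variables are divided into \emph{inner} and \emph{boundary} variables. We obtain $G\circ H$ from the disjoint union of $G$ and $H$ by identifying each boundary variable with an independent uniform variable of $G$.

Let $\vF_{r,\ell}$ be the gadget made of $r$ independent copies of $\partial^\ell\T$, with the variables at depth exactly $2\ell$ as its boundary. In particular, $\vF_{1,1}=\vS$. Let $m$ be the number of inner variables of $\vF_{r,\ell}$. To form $\G_{n-m}\circ\vF_{r,\ell}$ we first draw the forest and then a fresh copy of $\G_{n-m}$. On the event $m\ge n$, whose probability is $o(1)$, any convention will do.

\begin{lemma}\label{Lem_cut}
For fixed $r,\ell\ge0$ there is a coupling under which, with high probability, $\G_n$ rooted at $\vy_1,\dots,\vy_r$ is isomorphic to $\G_{n-m}\circ\vF_{r,\ell}$ rooted at the roots of the forest. Moreover, with high probability the neighbourhoods $\partial^\ell_{\G_n}\vy_i$ are disjoint and correspond to the $r$ trees.
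\end{lemma}

\begin{proof}
The case $\ell=0$ is the definition of $\circ$. Let $\ell=1$. The $\vy_i$ are distinct with high probability, so we condition on distinct values. Sort the constraints of type $\psi$ into the classes below, where $\theta=(1-r/n)^{k_\psi-1}$. In both models the class sizes are independent Poisson variables, with the following means.
\[
\begin{array}{l|c|c}
&\G_n&\G_{n-r}\circ\vF_{r,1}\\\hline
\text{no position holds a root}&(n-r)\rho_\psi\theta&(n-r)\rho_\psi\\
\text{root $i$ in position $j$, no root elsewhere }(i\le r,\ j\le k_\psi)&\rho_\psi\theta&\rho_\psi\\
\text{at least two positions hold roots}&n\rho_\psi\pr[\Bin(k_\psi,r/n)\ge2]&0
\end{array}
\]
In both models, given the sizes, the free positions in the first two rows hold independent uniform non-roots. So it suffices to couple the sizes. With $q_\psi=\min\{1,rk_\psi/n\}$ we have $1-\sqrt\theta\le q_\psi$ and $\pr[\Bin(k_\psi,r/n)\ge2]\le q_\psi^2$. By \eqref{eqHell}, the squared total variation distance is at most
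\[
\sum_\psi(2n+rk_\psi)\rho_\psi q_\psi^2\le3r\sum_\psi k_\psi\rho_\psi q_\psi,
\]
which tends to zero by \eqref{eqInt} and dominated convergence.

To pass from $\ell$ to $\ell+1$, condition on $\vF_{r,\ell}$ and let $b$ be the size of its boundary. The forest is attached at $b$ independent uniform variables of $\G_{n-m}$. By the case $\ell=1$ we may replace $\G_{n-m}$, rooted at these variables, by $\G_{n-m-b}\circ\vF_{b,1}$. This grows an independent star from each boundary variable and so turns $\vF_{r,\ell}$ into $\vF_{r,\ell+1}$. The error probability is $o(1)$ for each value of $\vF_{r,\ell}$, hence also on average.

The last assertion holds whenever the points of attachment are distinct, which they are with high probability.
\end{proof}

\subsection{Replica symmetry}
The hypothesis of~\cite{CPS} is that there exists $w\in\Sigma_\Omega$ with
\begin{equation}\label{eqRS}
\lim_{n\to\infty}\Erw[\cutm(\mu_{\G_n},\delta_w)]=0.
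\end{equation}
Let $\pi$ be the law of $w_u$ for a uniform $u\in[0,1)$. Under \eqref{eqRS} the random graph acts on a gadget like a family of independent boundary fields with law $\pi$. To state this, give each boundary variable $y$ of $H$ an independent sample $\eta_y$ from $\pi$ and set
\[
W_H(\sigma)=\prod_{a\in F_H}\psi_a(\sigma(\partial a))\prod_y\eta_y(\sigma(y))\quad(\sigma\in\Omega^{V_H}),\qquad z_H=\sum_\sigma W_H(\sigma)>0.
\]

\begin{lemma}\label{Lem_glue}
If \eqref{eqRS} holds, then for every fixed gadget $H$,
\[
Z_{\G_n\circ H}/Z_{\G_n}\Rightarrow z_H\qquad\text{and}\qquad\mu_{\G_n\circ H\marg V_H}\Rightarrow W_H/z_H.
\]
\end{lemma}

\begin{proof}
Let the boundary variables $b_1,\dots,b_k$ be attached at $\vy_1,\dots,\vy_k$. Summing out the remaining spins of $\G_n$ gives
\[
\frac{Z_{\G_n\circ H}}{Z_{\G_n}}\,\mu_{\G_n\circ H\marg V_H}(\sigma)
=\mu_{\G_n\marg\vy_1,\dots,\vy_k}(\sigma(b_1),\dots,\sigma(b_k))\prod_{a\in F_H}\psi_a(\sigma(\partial a)).
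\]
By Corollary~\ref{Cor_sample}, $\mu_{\G_n\marg\vy_1,\dots,\vy_k}\Rightarrow\eta_{b_1}\otimes\dots\otimes\eta_{b_k}$. So the right side, as a vector indexed by $\sigma$, converges in distribution to $W_H$. Now take the sum of its entries, and normalise.
\end{proof}

By conditioning and bounded convergence, the lemma also holds for a random gadget whose law does not depend on $n$, jointly with the gadget. For the same reason we may replace $\G_n$ by $\G_{n-m}$, where $m$ depends on the gadget.

Before turning to the theorems we recover the sufficient condition for \eqref{eqRS} from \cite[Proposition~3.4]{CPS}; it is not used later. The argument is the one given there, with Corollary~\ref{Cor_sample} in place of graphon sampling. Let $\nabla_\ell$ be the $\sigma$-algebra generated by the spins at distance greater than $2\ell$ from $\vy_1$, and let $\bck{\,\cdot\,}$ now denote the Gibbs mean. \emph{Non-reconstruction} means that
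\begin{equation}\label{eqNR}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\Erw\bck{\big\|\mu_{\G_n\marg\vy_1}[\,\cdot\,|\nabla_\ell]-\mu_{\G_n\marg\vy_1}\big\|_1}=0.
\end{equation}

\begin{proposition}
If \eqref{eqNR} holds and $\Erw[\cutm(\mu_{\G_n},\nu)]\to0$ for some $\nu\in\cP(\Sigma_\Omega)$, then $\nu$ is an atom, so \eqref{eqRS} holds.
\end{proposition}

\begin{proof}
For $p\in\cP(\Omega^2)$ let $D(p)$ be the $\ell_1$-distance from $p$ to the product of its marginals. Then $D(\mu_{\G_n\marg\vy_1,\vy_2})$ is the Gibbs mean in \eqref{eqNR} with $\nabla_\ell$ replaced by the spin at $\vy_2$. By Lemma~\ref{Lem_cut}, this spin is $\nabla_\ell$-measurable with high probability. Hence Jensen's inequality and \eqref{eqNR} give $\Erw D(\mu_{\G_n\marg\vy_1,\vy_2})\to0$. By Corollary~\ref{Cor_sample}, $\nu_{\marg x,x'}$ is a product measure for almost all $(x,x')$. So for every $\omega$ and every rational interval $U$, the variance of $\int_U\sigma_x(\omega)\,dx$ under $\nu$ is
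\[
\int_U\int_U\big(\nu_{\marg x,x'}(\omega,\omega)-\nu_{\marg x}(\omega)\nu_{\marg x'}(\omega)\big)\,dx\,dx'=0.
\]
These countably many integrals determine $\sigma$, which is therefore $\nu$-almost surely constant.
\end{proof}

\subsection{Belief Propagation}
Let $S$ be a star with root $o$ whose leaves $y$ carry distributions $\eta_y\in\cP(\Omega)$. Define $\hat\eta_a\in\cP(\Omega)$ for each constraint $a$, and the output $\BP(S,(\eta_y))\in\cP(\Omega)$, by
\begin{equation}\label{eqBP}
\hat\eta_a(\omega)=\frac1{c_a}\sum_{\substack{\sigma\in\Omega^{\partial a}\\\sigma(o)=\omega}}\psi_a(\sigma)\prod_{y\in\partial a\setminus o}\eta_y(\sigma(y)),
\qquad
\BP(S,(\eta_y))(\omega)\propto\prod_a\hat\eta_a(\omega).
\end{equation}
Here $c_a>0$ is the normalising constant, and empty products equal one.

For $T\in\fT$ let $T_y$ be the subtree formed by a variable $y$ and its descendants. A measurable map $\nu^\star:\fT\to\cP(\cP(\Omega))$ is a \emph{$\vartheta$-Belief Propagation fixed point} if for $\vartheta$-almost every $T$ the following holds: when the leaves $y$ of $\partial^1T$ receive independent samples $\eta_y$ from $\nu^\star_{T_y}$, the output $\BP(\partial^1T,(\eta_y))$ has law $\nu_T^\star$.

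Let $\nu_{\G_n,T,\ell}$ be the empirical distribution of the marginals $\mu_{\G_n\marg x}$ over the variables $x$ with $\partial^\ell_{\G_n}x\cong\partial^\ell T$. If there is no such $x$, let it be the uniform distribution on $\cP(\Omega)$.

\begin{theorem}[{\cite[Theorem 3.5]{CPS}}]\label{Thm_BP}
Under \eqref{eqRS} there is a $\vartheta$-Belief Propagation fixed point $\nu^\star$ such that, with $\T$ independent of $\G_n$,
\begin{equation}\label{eqThm}
\lim_{\ell\to\infty}\lim_{n\to\infty}\Erw[d_1(\nu_{\G_n,\T,\ell},\nu^\star_{\T})]=0.
\end{equation}
\end{theorem}

\subsection{The Bethe free energy}
Let $\nu^\star$ be a fixed point. Draw $\T$, and then draw $\eta_y$ from $\nu^\star_{\T_y}$ independently for the leaves $y$ of $\partial^1\T$. Let $a,b$ range over the constraints at the root $o$. With $\hat\eta_a$ as in \eqref{eqBP}, put
\begin{align*}
\tilde\eta_a(\omega)&\propto\prod_{b\ne a}\hat\eta_b(\omega),&
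\varphi&=\ln\sum_\omega\prod_a\hat\eta_a(\omega),\\
\hat\varphi_a&=\ln\sum_{\sigma\in\Omega^{\partial a}}\psi_a(\sigma)\,\tilde\eta_a(\sigma(o))\prod_{y\in\partial a\setminus o}\eta_y(\sigma(y)),&
\tilde\varphi_a&=\ln\sum_\omega\tilde\eta_a(\omega)\hat\eta_a(\omega).
\end{align*}
The \emph{Bethe free energy} is
\[
\cB_\vartheta(\nu^\star)=\Erw\Big[\varphi+\sum_a\Big(\frac{\hat\varphi_a}{k_a}-\tilde\varphi_a\Big)\Big].
\]

\begin{theorem}[{\cite[Theorem 3.7]{CPS}}]\label{Thm_Bethe}
Under \eqref{eqRS}, every $\vartheta$-Belief Propagation fixed point $\nu^\star$ with the property \eqref{eqThm} satisfies
\[
\lim_{n\to\infty}\frac1n\Erw[\ln Z_{\G_n}]=\cB_\vartheta(\nu^\star).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{Thm_BP}}\label{Sec_BP}
Give the variables of $\T$ at depth $2\ell$ independent samples from $\pi$, and apply \eqref{eqBP} level by level up to the root. Call the result $X_\ell$, and let $Q_\ell$ be the law of $(\partial^\ell\T,X_\ell)$. Summing out the spins in the same order shows that $X_\ell$ is the root marginal of $W_H/z_H$ for $H=\partial^\ell\T$.

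For a variable $x$ of $\G_n$ let $\xi_\ell(x)=(\partial^\ell_{\G_n}x,\mu_{\G_n\marg x})$. The first coordinate lies in the countable, discrete set of isomorphism classes of finite rooted factor graphs. Apply Lemma~\ref{Lem_cut} with $r=2$, and then Lemma~\ref{Lem_glue} with $H=\vF_{2,\ell}$. Since $W_H$ is a product of two independent factors, one for each tree, we obtain
\begin{equation}\label{eqTwo}
(\xi_\ell(\vy_1),\xi_\ell(\vy_2))\Rightarrow Q_\ell\otimes Q_\ell\qquad\text{for every }\ell\ge0.
\end{equation}
The rest of the proof uses only \eqref{eqTwo}.

\medskip\noindent\emph{Construction.}
Truncating the neighbourhood maps $\xi_{\ell+1}(\vy_1)$ to $\xi_\ell(\vy_1)$. By \eqref{eqTwo} it therefore maps $Q_{\ell+1}$ to $Q_\ell$. A consistent sequence of truncations determines an element of $\fT$. So Kolmogorov's theorem gives a random pair $(\T,\vec\eta)\in\fT\times\cP(\Omega)$, unique in law, such that
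\begin{equation}\label{eqPair}
\cL(\partial^\ell\T,\vec\eta)=Q_\ell\qquad\text{for every }\ell\ge0.
\end{equation}
Here $\T$ has law $\vartheta$, and the case $\ell=0$ shows that $\vec\eta$ has law $\pi$. Define
\[
\nu^\star_T=\cL(\vec\eta\mid\T=T).
\]

\medskip\noindent\emph{The fixed point property.}
Draw a star $\vS$ and an independent copy $(\T_y,\vec\eta_y)$ of $(\T,\vec\eta)$ for each leaf $y$. Plant each $\T_y$ at $y$ to obtain a tree $\T'$, and let $\vec\eta'=\BP(\vS,(\vec\eta_y))$. By \eqref{eqPair} and the recursive definition of $X_{\ell+1}$, the pair $(\partial^{\ell+1}\T',\vec\eta')$ has law $Q_{\ell+1}$ for every $\ell$. Hence
\begin{equation}\label{eqFix}
\cL(\T',\vec\eta')=\cL(\T,\vec\eta).
\end{equation}
Given $\vS$ and all the $\T_y$, the inputs $\vec\eta_y$ are independent with laws $\nu^\star_{\T_y}$. The resulting law of the output $\vec\eta'$ depends only on the isomorphism class of $\T'$. It therefore equals $\cL(\vec\eta'\mid\T')$, which is $\nu^\star_{\T'}$ almost surely by \eqref{eqFix}. Thus $\nu^\star$ is a fixed point.

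\medskip\noindent\emph{Convergence.}
Let $g$ be bounded and continuous. The average $n^{-1}\sum_xg(\xi_\ell(x))$ has mean $\Erw[g(\xi_\ell(\vy_1))]$ and second moment $\Erw[g(\xi_\ell(\vy_1))g(\xi_\ell(\vy_2))]$. By \eqref{eqTwo} it converges in $L_2$ to $\int g\,dQ_\ell$.

Fix $f\in\cD$ and a tree $t$ with $\pr[\partial^\ell\T=t]>0$. Take $g(t',\eta)=\mathbf 1\{t'=t\}f(\eta)$ and $g(t',\eta)=\mathbf 1\{t'=t\}$, and divide the two averages. We find that
\[
\int f\,d\nu_{\G_n,t,\ell}\to\Erw[f(\vec\eta)\mid\partial^\ell\T=t]\qquad\text{in probability.}
\]
As there are countably many $t$ and $d_1$ is bounded, it follows that
\begin{equation}\label{eqInner}
\lim_{n\to\infty}\Erw[d_1(\nu_{\G_n,\T,\ell},\nu^\star_{\T})]
=\Erw\big[d_1\big(\cL(\vec\eta\mid\partial^\ell\T),\cL(\vec\eta\mid\T)\big)\big].
\end{equation}
By L\'evy's theorem, almost surely $\Erw[f(\vec\eta)\mid\partial^\ell\T]\to\Erw[f(\vec\eta)\mid\T]$ for all $f\in\cD$. So the right side of \eqref{eqInner} tends to zero as $\ell\to\infty$. \qed

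\subsection{Proof of Theorem~\ref{Thm_Bethe}}
By the triangle inequality, \eqref{eqThm} determines $\nu^\star$ up to a $\vartheta$-null set. Given $\partial^1\T$, the subtrees $\T_y$ are independent with law $\vartheta$. So we may take $\nu^\star$ to be the fixed point from Section~\ref{Sec_BP}. Since $\Erw[\nu^\star_{\T}]=\pi$, the expectation that defines $\cB_\vartheta(\nu^\star)$ is then over a star $\vS$ with independent inputs $\eta_y$ of law $\pi$. By \eqref{eqFix}, the output of such a star again has law $\pi$.

Let $\vM$ be the gadget that consists of $\Po((k_\psi-1)\rho_\psi)$ disjoint constraints of type $\psi$, independently for each $\psi$, with all their variables on the boundary. We show that
\begin{equation}\label{eqBoth}
\cB_\vartheta(\nu^\star)=\Erw[\ln z_{\vS}]-\Erw[\ln z_{\vM}]=\lim_{n\to\infty}\big(\Erw[\ln Z_{\G_{n+1}}]-\Erw[\ln Z_{\G_n}]\big).
\end{equation}
The theorem follows by taking Ces\`aro means.

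\medskip\noindent\emph{The first equality.}
From \eqref{eqBP} we have $\hat\varphi_a=\tilde\varphi_a+\ln c_a$ and $\ln z_{\vS}=\varphi+\sum_a\ln c_a$. Therefore
\begin{equation}\label{eqCancel}
\varphi+\sum_a\Big(\frac{\hat\varphi_a}{k_a}-\tilde\varphi_a\Big)=\ln z_{\vS}-\sum_a\Big(1-\frac1{k_a}\Big)\hat\varphi_a.
\end{equation}
Both terms on the right are bounded in absolute value by $\ln|\Omega|+\sum_a\|\ln\psi_a\|_\infty$, which is integrable by \eqref{eqInt}. With independent samples $\eta_1,\eta_2,\dots$ from $\pi$, let
\[
e_\psi=\Erw\ln\sum_{\sigma\in\Omega^{k_\psi}}\psi(\sigma)\prod_{j\le k_\psi}\eta_j(\sigma_j).
\]
Consider the sum of $\hat\varphi_a$ over the constraints of type $\psi$ with the root in position $j$. By \eqref{eqSize}, its mean is $\rho_\psi$ times the mean of $\hat\varphi_a$ for one such constraint $a$ added to an independent copy of $\vS$. For this added constraint, $\tilde\eta_a$ is the output of $\vS$. So $\tilde\eta_a$ has law $\pi$ and is independent of the other inputs of $a$, whence $\hat\varphi_a$ has mean $e_\psi$. Summing over $j$ and $\psi$, the last sum in \eqref{eqCancel} has mean $\sum_\psi(k_\psi-1)\rho_\psi e_\psi$. This equals $\Erw[\ln z_{\vM}]$, because $z_{\vM}$ is a product over the constraints of $\vM$.

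\medskip\noindent\emph{The second equality.}
Obtain $\G'$ from $\G_{n+1}$ by deleting a uniform variable together with its constraints. By Lemma~\ref{Lem_cut} with $r=\ell=1$, the pair $(\G',\G_{n+1})$ can be coupled to agree with $(\G_n,\G_n\circ\vS)$, up to isomorphism, with high probability. So Lemma~\ref{Lem_glue} gives
\begin{equation}\label{eqA}
\ln(Z_{\G_{n+1}}/Z_{\G'})\Rightarrow\ln z_{\vS}.
\end{equation}

The graph $\G'$ has $n$ variables and $\Po(n\rho_\psi\theta_\psi)$ uniform constraints of type $\psi$, where $\theta_\psi=(n/(n+1))^{k_\psi-1}$. Define $\vM_n$ like $\vM$, but with means $n\rho_\psi(1-\theta_\psi)$ and independently of $\G'$. Then $\G'\circ\vM_n$ has exactly the law of $\G_n$. These means are at most $(k_\psi-1)\rho_\psi$ and converge to this value. Hence $d_{\mathrm{TV}}(\vM_n,\vM)\to0$ by \eqref{eqHell} and \eqref{eqInt}. Thus $(\G',\G'\circ\vM_n)$ can likewise be coupled with $(\G_n,\G_n\circ\vM)$, and Lemma~\ref{Lem_glue} gives
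\begin{equation}\label{eqB}
\ln(Z_{\G'\circ\vM_n}/Z_{\G'})\Rightarrow\ln z_{\vM}.
\end{equation}

The left sides of \eqref{eqA} and \eqref{eqB} are bounded in absolute value by $\ln|\Omega|+\sum_\psi N_\psi\|\ln\psi\|_\infty$, where $N_\psi$ counts the constraints of type $\psi$ added to $\G'$. In both cases the $N_\psi$ are independent Poisson variables with means at most $k_\psi\rho_\psi$. By \eqref{eqInt}, these bounds are stochastically dominated by a single integrable random variable. Hence the expectations converge in \eqref{eqA} and in \eqref{eqB}. Subtracting them yields the second equality in \eqref{eqBoth}. \qed

\begin{thebibliography}{99}

\bibitem{ASS} M.~Aizenman, R.~Sims, S.~Starr: Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. Physical Review B \textbf{68} (2003) 214403.

\bibitem{AB} D.~Aldous, A.~Bandyopadhyay: A survey of max-type recursive distributional equations. Annals of Applied Probability \textbf{15} (2005) 1047--1110.

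\bibitem{BCS} R.~Biswas, W.-K.~Chen, A.~Sen: On the replica symmetric solution in general diluted spin glasses. arXiv:2410.15599.

\bibitem{CH} A.~Coja-Oghlan, M.~Hahn-Klimroth: The cut metric for probability distributions. arXiv:1905.13619.

\bibitem{CP1} A.~Coja-Oghlan, W.~Perkins: Belief Propagation on replica symmetric random factor graph models. arXiv:1603.08191.

\bibitem{CP2} A.~Coja-Oghlan, W.~Perkins: Bethe states of random factor graphs. arXiv:1709.03827.

\bibitem{CPS} A.~Coja-Oghlan, W.~Perkins, K.~Skubch: Limits of discrete distributions and Gibbs measures on random graphs. arXiv:1512.06798.

\bibitem{GM} A.~Gerschenfeld, A.~Montanari: Reconstruction for models on random graphs. arXiv:0704.3293.

\bibitem{Kallenberg} O.~Kallenberg: Foundations of modern probability. Second edition, Springer (2002).

\bibitem{MM} M.~M\'ezard, A.~Montanari: Information, physics, and computation. Oxford University Press (2009).

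\bibitem{Montanari} A.~Montanari: Estimating random variables from random sparse observations. arXiv:0709.0145.

\bibitem{Panchenko} D.~Panchenko: Spin glass models from the point of view of spin distributions. Annals of Probability \textbf{41} (2013) 1315--1361.

\bibitem{Sznitman} A.-S.~Sznitman: Topics in propagation of chaos. Lecture Notes in Mathematics \textbf{1464}, Springer (1991) 165--251.

\bibitem{Talagrand} M.~Talagrand: Mean field models for spin glasses. Volume I, Springer (2011).

\end{thebibliography}

\end{document}
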